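\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SLC}{\mathcal{SLC}_1}
\newcommand{\Mk}{\mathcal{M}_k}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator*{\avg}{avg}
\newenvironment{pf}[1]{\par\medskip\noindent\textbf{#1.}\ }{\hfill$\Box$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Minimax rates for a $k$-component mixture of symmetric distributions under log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a mixture of $k$ translates of one unknown zero-symmetric log-concave density. For $k=2$, Balabdaoui and Doss proved that a plug-in maximum likelihood estimator (MLE) converges at the rate $n^{-2/5}$ in the $L_1$ distance, given $\sqrt n$-consistent estimators of the weights and locations. We show that the joint MLE, which needs no such input, exists for every $k$ and estimates the mixed density at the optimal rate $n^{-2/5}$ in the Hellinger distance, uniformly over the model. It estimates the component at the optimal rate $n^{-2/5}$ in $L_1$ under a condition on the mixing distribution that cannot be weakened. This condition is identifiability when $k\le3$, and it holds almost everywhere for every $k$, which proves a conjecture of Hunter, Wang and Hettmansperger. For the component in the Hellinger distance, the minimax rate is slower: it is exactly $n^{-3/8}$. An adjusted MLE attains all these rates at once and is $\sqrt n$-consistent for the weights and locations.
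\end{abstract}

\section{Introduction}

Suppose that $X_1,\ldots,X_n$ is an i.i.d.\ sample from a density of the form
\begin{equation}\label{model}
g^0(x)=\sum_{j=1}^k\pi_j^0f^0(x-u_j^0),\qquad x\in\RR,
\end{equation}
where $k\ge2$ is known, while the weights $\pi^0_j$, the locations $u_j^0$ and the zero-symmetric density $f^0$ are unknown. This semi-parametric model is due to \citet{BMV} and \citet{HWH}. For $k=2$ and distinct locations, they showed that it is identifiable when $\pi^0_1\notin\{0,1/2,1\}$. \citet[Section 2]{HWH} also settled the case $k=3$, and conjectured that for every $k$ identifiability fails only on a Lebesgue null set of weights and locations. \citet{BB} obtained identifiability for all $k$ by restricting the component to P\'olya frequency functions. Kernel estimators of $f^0$ were studied for $k=2$ by \citet{BMV} and \citet{BV}.

Our starting point is the work of \citet{BD}, who take $k=2$ and assume that $f^0$ is log-concave. They insert $\sqrt n$-consistent estimators of the weights and locations into the likelihood and maximize over the component. Their main result, Theorem 4.1, states that the resulting estimators of $f^0$ and $g^0$ have $L_1$ error $O_p(n^{-2/5})$. They do not treat joint maximization, and they leave open the rate for three components. Their passage from $g^0$ to $f^0$ uses the inversion formula of \citet{BMV}, a geometric series whose convergence comes from one weight exceeding $1/2$.

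For a single log-concave density, the MLE has Hellinger rate $n^{-2/5}$, which is minimax \citep{DW,KS}. \citet{Laha} obtained this rate for the joint MLE of a symmetric log-concave density and its center, that is, for $k=1$. Mixtures of $k$ arbitrary log-concave densities can be estimated by piecewise polynomials; see \citet{ADLS} for the $L_1$ distance and \citet{CL} for a squared Hellinger error of order $(k\log n/n)^{4/5}$. Those methods apply to a larger class than \eqref{model}, but do not estimate the components.

Our goal is to determine the optimal rates in \eqref{model} under log-concavity, for every $k$. We prove that
\begin{itemize}
\item the joint MLE of $g^0$ has squared Hellinger risk at most $C(n^{-4/5}+k\log n/n)$, with an absolute constant $C$ and no condition on the parameters;
\item the joint MLE of $f^0$ has the minimax $L_1$ rate $n^{-2/5}$ whenever the mixing distribution is \emph{regular}, a condition which is also necessary;
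\item almost every mixing distribution is regular, and hence identifiable;
\item the minimax Hellinger rate for $f^0$ is $n^{-3/8}$, already for $k=2$.
\end{itemize}

The exponent $3/8$ has a simple source. Let $f^0$ jump from $a$ to $0$ at the ends of its support. Widen the support by $t$ on each side, and move the two extreme locations inward by $t$. The outer edges of the mixture stay where they were. The inner edges move, but they are covered by other components. The squared Hellinger distance is then of order $at$ between the components, and only $a^2t+t^2$ between the mixtures. For $t=n^{-1/2}$ and $a=n^{-1/4}$ these orders are $n^{-3/4}$ and $n^{-1}$. To match this lower bound we must estimate the locations faster than $n^{-1/2}$ when $f^0$ has a sharper edge. We do so with counts in short intervals. For $k=1$, adaptation of this kind was achieved by \citet{CV}, also with interval counts, and by \citet{WG}.

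Section~\ref{sec:mle} defines the estimators. Section~\ref{sec:ident} treats identifiability and shows how the error in the mixed density controls the other errors. Section~\ref{sec:rates} gives the rates and the lower bounds, and Section~\ref{sec:concl} lists what remains open. The proofs are in the Appendix.

\section{The model and estimation via maximum likelihood}\label{sec:mle}

Let $\SLC$ be the class of even, upper semi-continuous, log-concave densities on $\RR$, and let $\Mk$ be the set of probability measures supported on at most $k$ points. We write $\mu=\sum_j\pi_j\delta_{u_j}$ with positive weights and increasing atoms, and $\mu^-$ for the reflection of $\mu$ about $0$. A pair $(\mu,f)\in\Mk\times\SLC$ has mixed density $g=\mu*f$, and the true pair is $(\mu^0,f^0)$. The cdfs of $f$ and $g$ are $F$ and $G$, with $\bar F=1-F$ and $\bar G=1-G$. The Hellinger distance is given by $H^2(p,q)=\frac12\int(\sqrt p-\sqrt q)^2$. The log-likelihood is
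\[
L_n(\mu,f)=\sum_{i=1}^n\log(\mu*f)(X_i).
\]

\begin{prop}\label{Existence}
If $n>k$, then almost surely $L_n$ attains its maximum over $\Mk\times\SLC$.
\end{prop}

We call any maximizer $(\widehat\mu_n,\widehat f_n)$ the MLE, and put $\widehat g_n=\widehat\mu_n*\widehat f_n$. Probabilities and expectations are outer ones where necessary.

We also use an adjustment of the MLE. Given $(\mu,f)$, let $s$ solve $\bar F(s)=n^{-3/4}$, and let $\mathcal A(\mu,f)$ be the set of all points $u_l\pm(s+u_i-u_j)$. Write $\Delta=\mathbb G_n-G$, where $\mathbb G_n$ is the empirical cdf, and put
\[
S_n(\mu,f)=\sqrt n\,\|\Delta\|_\infty+\max_{a\in\mathcal A(\mu,f)}\ \sup_{x\in\RR}\frac{n^{3/4}|\Delta(x)-\Delta(a)|}{(1+\sqrt n\,|G(x)-G(a)|)^{2/3}} .
\]
The \emph{adjusted MLE} $(\widetilde\mu_n,\widetilde f_n)$ is any pair in $\Mk\times\SLC$ at which
\begin{equation}\label{adjust}
n^{2/5}H(\mu*f,\widehat g_n)+S_n(\mu,f)
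\end{equation}
is within $1$ of its infimum, and $\widetilde g_n=\widetilde\mu_n*\widetilde f_n$. Both estimators use only the data and $k$.

\section{Identifiability and stability}\label{sec:ident}

A measure $\mu$ with exactly $k$ atoms is \emph{identifiable} if $\nu=\mu$ is the only $\nu\in\Mk$ for which $\mu*\nu^-$ is zero-symmetric. By Theorem~1 of \citet{HWH}, this is their notion of $k$-identifiability of the weights and locations. We call $\mu$ \emph{regular} if it is identifiable and $b=0$ is the only solution in $\RR^k$ of
\begin{equation}\label{regular}
\sum_{i,j=1}^k\pi_i\pi_j(b_i+b_j)\,\delta_{u_i-u_j}=0 .
\end{equation}

\begin{theorem}\label{Generic}
\begin{itemize}
\item[(a)] For $k=2$ and $k=3$, every identifiable measure is regular. For $k=2$ this means $\pi_1\ne1/2$.
\item[(b)] For $k\ge3$, a measure with $k$ atoms is regular whenever $u_2-u_1,\ldots,u_k-u_1$ are linearly independent over $\mathbb Q$.
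\end{itemize}
\end{theorem}

Part (b) proves the conjecture of \citet{HWH}.

For $\mu^0$ with $k$ atoms, define
\[
\xi(\mu,\mu^0)=1\wedge\max_j|u_j-u_j^0|,\qquad
\rho(\mu,\mu^0)=\xi(\mu,\mu^0)\vee\max_j|\pi_j-\pi_j^0|,
\]
with $\xi=\rho=1$ if $\mu$ has fewer than $k$ atoms. Our bounds for the component will be uniform over the sets
\[
\Theta=\Theta(\mu^*,r,M)=\big\{(\mu^0,f^0)\in\Mk\times\SLC:\ \rho(\mu^0,\mu^*)\le r,\ M^{-1}\le f^0(0)\le M\big\}.
\]
The last condition only fixes a range of scales, so every $f^0\in\SLC$ is covered. Finally, let
\[
\omega(t)=\sup_{|z|\le t}H\big(f^0,f^0(\cdot-z)\big).
\]

\begin{theorem}\label{Stability}
Let $\mu^*$ be regular, $M\ge1$, $0<\gamma<1$, and let $r>0$ be small enough in terms of $\mu^*$ and $M$. There are constants $C$ and $C_\gamma$ such that, for all $(\mu^0,f^0)\in\Theta$ and all $(\mu,f)\in\Mk\times\SLC$,
\begin{align}
\rho(\mu,\mu^0)&\le C\|G-G^0\|_\infty,\label{stabA}\\
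\|f-f^0\|_1&\le CH(g,g^0),\label{stabB}\\
H^2(f,f^0)&\le C_\gamma\big\{H(g,g^0)^{2-\gamma}+\omega^2(\xi(\mu,\mu^0))\big\}.\label{stabC}
\end{align}
For $k=2$, \eqref{stabC} also holds with $\gamma=0$.
\end{theorem}

\section{Rates of convergence}\label{sec:rates}

We begin with the mixed density. Fix a set of at most $k$ real numbers. Let $\mathcal G_n$ be the class of all $\mu*f$ with $(\mu,f)\in\Mk\times\SLC$ such that $n^{-4}\le f(0)\le n^5$ and every atom of $\mu$ is within $2n^6$ of that set. As usual, $N_{[\,]}$ denotes the bracketing number.

\begin{prop}\label{Entropy}
There is an absolute constant $C$ such that, for $n>k$ and $0<\epsilon\le1$,
\[
\log N_{[\,]}(\epsilon,\mathcal G_n,H)\le C\{\epsilon^{-1/2}+k\log(n/\epsilon)\}.
\]
\end{prop}

\begin{theorem}\label{Mixed}
Let $\epsilon_n^2=n^{-4/5}+k\log n/n$. There is an absolute constant $C$ such that, for all $n>k$ and all $(\mu^0,f^0)\in\Mk\times\SLC$,
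\[
P\big(H^2(\widehat g_n,g^0)>C\epsilon_n^2\big)\le C/n\qquad\text{and}\qquad EH^2(\widehat g_n,g^0)\le C\epsilon_n^2 .
\]
\end{theorem}

We can now state the main result.

\begin{theorem}\label{Rates}
Let $\mu^*$ be regular, $M\ge1$, and let $r>0$ be small enough. The following bounds hold for all $n>k$, uniformly over $(\mu^0,f^0)\in\Theta$.
\begin{itemize}
\item[(a)] The MLE satisfies
\[
EH^2(\widehat g_n,g^0)+E\|\widehat f_n-f^0\|_1^2+E\rho^2(\widehat\mu_n,\mu^0)\le Cn^{-4/5}.
\]
If $f^0$ has finite Fisher information $I$ for location, then for every $\gamma>0$
\[
EH^2(\widehat f_n,f^0)\le C_\gamma(1+I)\,n^{-4/5+\gamma},
\]
and $\gamma=0$ is allowed when $k=2$.
\item[(b)] With no further condition on $f^0$, the adjusted MLE satisfies
\begin{gather*}
EH^2(\widetilde g_n,g^0)+E\|\widetilde f_n-f^0\|_1^2\le Cn^{-4/5},\\
EH^2(\widetilde f_n,f^0)\le Cn^{-3/4},\qquad E\rho^2(\widetilde\mu_n,\mu^0)\le Cn^{-1}.
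\end{gather*}
\end{itemize}
\end{theorem}

Since $\|p-q\|_1\le2\sqrt2H(p,q)$, the next theorem shows that all four rates in (b) are optimal.

\begin{theorem}\label{Lower}
Let $\mu^*$ have $k\ge2$ atoms, let $r>0$, and let $M$ be large enough. There is $c>0$ such that, for all large $n$ and all estimators $g_n$, $f_n$ and $\mu_n$,
\begin{align*}
\sup_\Theta E\|g_n-g^0\|_1^2&\ge cn^{-4/5},&\sup_\Theta E\|f_n-f^0\|_1^2&\ge cn^{-4/5},\\
\sup_\Theta EH^2(f_n,f^0)&\ge cn^{-3/4},&\sup_\Theta E\rho^2(\mu_n,\mu^0)&\ge cn^{-1}.
\end{align*}
\end{theorem}

Regularity cannot be weakened either.

\begin{prop}\label{Necessity}
Let $\mu^*$ have $k$ atoms. If it is not identifiable, then $\mu^**f=\nu*f_0$ for some $\nu\in\Mk$ and some $f\ne f_0$ in $\SLC$. If it is identifiable but not regular, then in the setting of Theorem~\ref{Lower} every estimator satisfies $\sup_\Theta E\|f_n-f^0\|_1^2\ge cn^{-1/2}$.
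\end{prop}

We close this section by noting that $\sqrt n$-consistency of plug-in values, the hypothesis of \citet{BD}, does not give the Hellinger rate of Theorem~\ref{Mixed}. Let $f^0$ be uniform and let $\mu$ be $\mu^0$ shifted by $n^{-1/2}$. For every $f\in\SLC$ the density $g*\mu^-$ is even. On the other hand, $p=g^0*\mu^-$ is the translate by $n^{-1/2}$ of a fixed even density that jumps at the ends of its support. Hence $2H(g,g^0)\ge H(p,p(-\,\cdot))\ge cn^{-1/4}$, whichever $f$ is chosen.

\section{Conclusions}\label{sec:concl}

Near a regular mixing distribution, the minimax rate is $n^{-2/5}$ for the mixed density in both distances and for the component in $L_1$. It is $n^{-3/8}$ for the component in the Hellinger distance, and $n^{-1/2}$ for the weights and locations. We have obtained the last two rates only for the adjusted MLE, and do not know whether the MLE itself attains them. We also leave open whether the factor $n^\gamma$ in Theorem~\ref{Rates}(a) is needed for $k\ge3$, and whether identifiability implies regularity for $k\ge4$. Our results concern global optimizers of non-convex criteria; we make no claim about the cost of computing them.

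\appendix
\section{Appendix}

We write $a\lesssim b$ for $a\le Cb$. In the proofs of Proposition~\ref{Entropy} and Theorem~\ref{Mixed} the constants are absolute. Elsewhere, the positive constants $c$ and $C$ may depend on $k$, $\mu^*$, $M$ and $\gamma$. We often use the inequality
\begin{equation}\label{convex}
\Big(\sqrt{\textstyle\sum_ja_j}-\sqrt{\textstyle\sum_jb_j}\Big)^2\le\sum_j\big(\sqrt{a_j}-\sqrt{b_j}\big)^2,\qquad a_j,b_j\ge0,
\end{equation}
and its integral version. We also use the following \emph{cancellation rule}: if $\kappa$ is a compactly supported distribution and $\kappa*p=0$ for a probability density $p$, then $\kappa=0$. Indeed, the Fourier transform of $\kappa$ is entire and vanishes on an interval around $0$.

\subsection{Main Proofs}

\begin{pf}{Proof of Proposition~\ref{Existence}}
Let $D>0$ be the smallest distance between two observations. Since $n>k$, some observation is at distance at least $D/2$ from all atoms of $\mu$. By Lemma~\ref{Basic},
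\begin{equation}\label{likbound}
L_n(\mu,f)\le n\log f(0)+\min\{0,\,1-Df(0)\}.
\end{equation}
So $f(0)$ stays in a compact subset of $(0,\infty)$ along a maximizing sequence. Projecting the atoms onto $[\min_i X_i,\max_i X_i]$ does not decrease $L_n$. We can therefore extract a subsequence along which the weights and atoms converge, and the densities converge as in Lemma~\ref{Basic}. By the last assertion of that lemma, the limit is a maximizer.
\end{pf}

\begin{pf}{Proof of Theorem~\ref{Generic}}
If $k\ge3$ and the differences $u_i-u_j$, $i\neq j$, are distinct, then \eqref{regular} gives $b_i+b_j=0$ for all $i\ne j$, and so $b=0$.

(a) For $k=2$, identifiability means $\pi_1\ne1/2$ \citep[Theorem 2]{HWH}. Equation \eqref{regular} reads $b_1+b_2=\pi_1^2b_1+\pi_2^2b_2=0$, so $b=0$. For $k=3$, only equally spaced atoms remain to be treated. The equations are then
\[
b_1+b_3=0,\qquad \pi_1(b_1+b_2)+\pi_3(b_2+b_3)=0,\qquad \textstyle\sum_j\pi_j^2b_j=0,
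\]
with determinant $\pm(\pi_1-\pi_3)(2\pi_2-1)$. If it vanishes, then $\mu=\sigma*\nu$ with $\sigma$ zero-symmetric and $\nu\in\mathcal M_2$: take $\nu=\delta_{u_2}$ if $\pi_1=\pi_3$, and $\nu=2\pi_1\delta_{(u_1+u_2)/2}+2\pi_3\delta_{(u_2+u_3)/2}$ if $\pi_2=1/2$. Then $\mu*\nu^-$ is zero-symmetric and $\mu$ is not identifiable.

(b) The differences are distinct, so it suffices to prove identifiability. Let $\nu\in\Mk$ make $\mu*\nu^-$ zero-symmetric, and let $A$ and $B$ be the supports of $\mu$ and $\nu$. Both measures are positive, so $A-B=B-A$. Identify the additive group generated by $A\cup B$ with $\ZZ^N\subset\RR^N$. Then $A$ is affinely independent, and every affine function $y$ on $\RR^N$ satisfies
\begin{equation}\label{maxmin}
\max_Ay+\min_Ay=\max_By+\min_By .
\end{equation}
For $i\ne j$, there is a non-empty open set of linear $y$, injective on $B$, whose extremes over $A$ are attained at $u_i,u_j$ and whose extremes over $B$ are attained at fixed points $v,v'$. By \eqref{maxmin}, $u_i+u_j=v+v'$. These $\binom k2\geq3$ sums are distinct. Hence $B$ is not a singleton, so $v\ne v'$. As $|B|\le k$, we get $|B|=k$, and $A$ and $B$ have the same sums of two distinct elements.

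Now let $y$ be affine, equal to $1$ at one point of $A$ and to $0$ at the others. Let $y_1\ge\dots\ge y_k$ be its values on $B$. The pair sums give $y_1+y_2=1$ and $y_{k-1}+y_k=0$, and \eqref{maxmin} gives $y_1+y_k=1$. So $y_1=1$ and $y_2=\dots=y_k=0$. Such a function $y$ can take any value at a given point outside the affine hull of $A$. Therefore $B$ lies in this hull, with barycentric coordinates in $\{0,1\}$, and $B=A$. Finally, comparing the masses of $\mu*\nu^-$ at $\pm(u_i-u_j)$ gives $\pi_i\nu\{u_j\}=\pi_j\nu\{u_i\}$. Thus $\nu=\mu$.
\end{pf}

Following \citet{HWH}, we eliminate $f$ by symmetrization. Put $\kappa=\mu^0*\mu^--(\mu^0)^-*\mu$. Since $g*\mu^-$ is even,
\begin{equation}\label{symm}
(\kappa*f^0)(x)=\sum_l\pi_l\big\{(g^0-g)(u_l+x)-(g^0-g)(u_l-x)\big\}.
\end{equation}
When $\mu$ has $k$ atoms we write $b_j=u_j-u_j^0$ and $d_{ij}=u_i^0-u_j^0$, so that
\begin{equation}\label{kappa}
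\kappa=\sum_{i,j}\big(\pi_i^0\pi_j\,\delta_{d_{ij}-b_j}-\pi_i\pi_j^0\,\delta_{d_{ij}+b_i}\big).
\end{equation}
We abbreviate $\rho=\rho(\mu,\mu^0)$ and $\xi=\xi(\mu,\mu^0)$.

\begin{pf}{Proof of Theorem~\ref{Stability}}
\emph{Proof of \eqref{stabA}.} We use a compactness argument of the kind introduced for parametric mixtures by \citet{Chen}. We claim that, if $r$ and $\|G-G^0\|_\infty$ are small enough, then
\begin{equation}\label{close}
\rho\le C\|G-G^0\|_\infty\qquad\text{and}\qquad C^{-1}\le f(0)\le C .
\end{equation}
If not, take a sequence violating \eqref{close} with $C\to\infty$, $\mu^0\to\mu^*$ and $\|G-G^0\|_\infty\to0$. We pass to subsequences freely. By Lemma~\ref{Basic}, $f^0\to f^*\in\SLC$ in $L_1$. So $G$ is tight, and by symmetry of $f$ so is $\mu$. Tightness excludes $f(0)\to0$. If $f(0)\to\infty$, then $G$ would concentrate on $k$ intervals of vanishing length, which is impossible since $g^0\le M$. Thus $\|G-G^0\|_\infty/\rho\to0$.

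Let $\nu\in\Mk$ be the weak limit of $\mu$. By \eqref{symm} and cancellation, $\mu^**\nu^-$ is zero-symmetric. Hence $\nu=\mu^*$ and $\rho\to0$. Let $(\alpha,\beta)\neq0$ be the limit of $(\pi-\pi^0,u-u^0)/\rho$; note that $\sum_j\alpha_j=0$. By \eqref{kappa}, $\kappa/\rho$ converges to the distribution
\[
\dot\kappa=\sum_{i,j}(\pi_i^*\alpha_j-\alpha_i\pi_j^*)\,\delta_{u_i^*-u_j^*}+\sum_{i,j}\pi_i^*\pi_j^*(\beta_i+\beta_j)\,\delta'_{u_i^*-u_j^*}.
\]
Testing \eqref{symm} against smooth compactly supported functions gives $\dot\kappa*f^*=0$. So $\dot\kappa=0$, and the two sums vanish separately. By \eqref{regular}, $\beta=0$. For small $t$, the measure $\nu_t=\sum_j(\pi_j^*+t\alpha_j)\delta_{u_j^*}$ lies in $\Mk$, and the vanishing of the first sum says that $\mu^**\nu_t^-$ is zero-symmetric. So $\alpha=0$, a contradiction.

This proves \eqref{close}, and \eqref{stabA} follows since $\rho\le1$. Put $\epsilon=H(g,g^0)$. The left sides of \eqref{stabB} and \eqref{stabC} are bounded, so we may assume that $\epsilon$ is small. Then \eqref{close} holds and $\rho\lesssim\epsilon$. In particular, the weights of $\mu$ and the gaps between its atoms are bounded below, and all atoms of $\mu$ and $\mu^0$ lie in a fixed interval $[-R,R]$.

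\smallskip
\emph{Proof of \eqref{stabB}.} Write $\mu*(f-f^0)=(g-g^0)+(\mu^0-\mu)*f^0$. For a small constant $\eta>0$, Lemma~\ref{Basic} bounds $(f+f^0)e^{2\eta|x|}$, $\int(g+g^0)e^{4\eta|x|}dx$ and $\int e^{2\eta|x|}|df^0|$, where $df^0$ is the distributional derivative. Hence $\int|g-g^0|e^{2\eta|x|}dx\lesssim\epsilon$ by the Cauchy--Schwarz inequality, and $\int|(\mu^0-\mu)*f^0|e^{2\eta|x|}dx\lesssim\rho$. Now apply \eqref{divL1} of Lemma~\ref{Division}.

\smallskip
\emph{Proof of \eqref{stabC}.} By \eqref{stabB} we may assume $\epsilon>0$. With the convention $0/0=0$, put
\[
g^1=\mu*f^0,\qquad h=|\sqrt g-\sqrt{g^1}|,\qquad q=\frac{|f-f^0|}{\sqrt{f+f^0}},\qquad Q(x)=\Big(\int_x^\infty q^2\Big)^{1/2}.
\]
Then $H(f,f^0)\le Q(0)$, and $\|h\|_2^2\lesssim\epsilon^2+\omega^2(\xi)$ by \eqref{convex}.

\emph{Step 1: a recursion.} We have
\[
\pi_k(f-f^0)(x)=(g-g^1)(x+u_k)-\sum_{j<k}\pi_j(f-f^0)(x+u_k-u_j).
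\]
On $[0,\infty)$ the function $f+f^0$ is non-increasing, and it dominates $(g+g^1)(\cdot+u_k)$. Dividing by its square root and using Minkowski's inequality, we obtain
\begin{equation}\label{recursion}
\pi_kQ(x)\le\sqrt2\,\|h\|_2+(1-\pi_k)\,Q(x+u_k-u_{k-1}),\qquad x\ge0 .
\end{equation}
If $k=2$, we may reflect the line so that $\pi_2^*>1/2$. Then $Q(0)\le\sqrt2\|h\|_2/(2\pi_2-1)$, which is \eqref{stabC} with $\gamma=0$.

\emph{Step 2: the tail.} For general $k$, let $\tau=\epsilon^{2-\gamma}$, $L=\log(1/\tau)$ and $W=\tau+\omega^2(\xi)$. Define $t$ by $\bar F^0(t+2)=\tau$, so that $t\lesssim L$ by Lemma~\ref{Basic}. We have
\[
\pi_k\bar F(t+3)\le\bar G(u_k+t+3)\le2\bar G^0(u_k^0+t+2)+4\epsilon^2\le6\tau .
\]
As $q^2\le f+f^0$, this gives $Q^2(t+3)\lesssim\tau$. A bounded number of applications of \eqref{recursion} yields
\begin{equation}\label{tail}
Q^2\big((t-2R)_+\big)\lesssim W .
\end{equation}
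We may therefore assume $t>2R$, and it remains to bound $\int_0^tq^2$.

\emph{Step 3: truncation.} By Lemma~\ref{Basic}, $f^0(t+2)\ge2f^0(0)\tau$. By concavity, $\log f^0$ is then $L$-Lipschitz on $[-t-1,t+1]$. We claim that $f\lesssim f^0$ on $[-t,t]$. For $0\le x\le1/(4M)$ this follows from Lemma~\ref{Basic} and \eqref{close}. For $1/(4M)<x\le t$ and $z\in[x-1/L,x]$, we have
\[
g(z+u_k)\ge\pi_kf(x),\qquad g^0(z+u_k)\le f^0(z+b_k)\le e^2f^0(x),
\]
since $|b_k|\le1/L\le1/(8M)$. If $\pi_kf(x)\ge4e^2f^0(x)$, it follows that $2\epsilon^2\ge f^0(x)/L\gtrsim\tau/L$. This is false for small $\epsilon$, which proves the claim.

Let $\psi=(f-f^0)1_{[-t,t]}$ and $\widetilde h=|\mu*\psi|/\sqrt{g^1}$. For $|y|\le t-R$ the claim gives $\widetilde h(y)\lesssim h(y)$, and the Lipschitz bound gives $g^1(y)/g^0(y)=1+O(L\epsilon)$. The integral of $\widetilde h^2$ over this range is thus $O(L^2\epsilon^2)$. For $|y|>t-R$ the claim gives $\widetilde h(y)\lesssim\sum_jq(y-u_j)$, so the integral over that range is $O(W)$ by \eqref{tail}. Since $t\lesssim L$, we can fix $0<\eta\le1/(4M)$, depending on $\gamma$, such that
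\begin{equation}\label{weighted}
\int\widetilde h^2(y)\,e^{4\eta(t-|y|)_+}dy\lesssim L^2\epsilon^2e^{4\eta t}+W\lesssim W .
\end{equation}

\emph{Step 4: inversion.} For $x\in[0,t]$ let $\sigma=-\frac12(\log f^0)'(x+)\ge0$ and $\lambda=\sigma-\eta$. We show that for all $z\in\RR$
\begin{equation}\label{tilt}
\sqrt{f^0(z)/f^0(x)}\;e^{\lambda(z-x)+\eta|z-x|}\lesssim e^{2\eta(t-|z|)_+}.
\end{equation}
By concavity and symmetry, the square root is at most $e^{-\sigma(|z|-x)}$. For $z\ge0$ the left side is then at most $e^{2\eta(x-z)_+}$. For $z<0$ and $\sigma\ge2\eta$, it is at most $e^{-2\sigma|z|+2\eta(|z|+x)}\le e^{2\eta(x-|z|)}$. If $\sigma<2\eta$, then $|\lambda|\le\eta$ and $f^0(x)\ge f^0(0)e^{-4\eta x}$. The exponential upper bound of Lemma~\ref{Basic} then forces $x\le1/f^0(0)$ and $f^0(x)\ge f^0(0)/e$, and it shows that the left side of \eqref{tilt} is bounded.

Apply Lemma~\ref{Division} to $\psi$ at $x$, with this $\lambda$. Use $\sqrt{g^1(y)}\le\max_j\sqrt{f^0(y-u_j)}$ and \eqref{tilt} with $z=y-u_j$. The resulting factors $e^{\lambda u_j}$ are absorbed by the denominator in \eqref{div}, and we obtain
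\[
q(x)\le\frac{|\psi(x)|}{\sqrt{f^0(x)}}\lesssim\sum_{m\in\ZZ^k}w_m\,\widetilde h(x+m\cdot u)\,e^{2\eta(t-|x+m\cdot u|)_+},\qquad0\le x\le t .
\]
Since $\sum_mw_m<\infty$, Minkowski's inequality and \eqref{weighted} give $\int_0^tq^2\lesssim W$.
\end{pf}

\begin{pf}{Proof of Proposition~\ref{Entropy}}
By Theorem 3.1 of \citet{DW}, the log-concave densities that are at most $16$ on $\RR$ and at least $1/16$ on $[-1,1]$ have Hellinger bracketing entropy $O(\epsilon^{-1/2})$. By Lemma~\ref{Basic}, they include every $f\in\SLC$ with $1/8\le f(0)\le1/4$. By rescaling, $O(\log n)e^{C/\sqrt\epsilon}$ brackets of size $\epsilon$ cover all $f\in\SLC$ with $n^{-4}\le f(0)\le n^5$.

Replace the ends of each bracket by the infimum $f_-$ and the supremum $f_+$ of its members in this class. These functions are even, non-increasing on $[0,\infty)$ and at most $n^5$. With $\zeta=\epsilon^2n^{-5}$, the bracket $[f_-(|x|+\zeta),f_+((|x|-\zeta)_+)]$ contains all translates of the members by at most $\zeta$. Each end has moved by at most $2\epsilon^2$ in $L_1$, so the size is still $O(\epsilon)$.

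Now round the atoms to a grid of mesh $\zeta$, and enclose each weight in a grid interval of length $\epsilon^2/k$. There are at most $(n/\epsilon)^{Ck}$ choices. By \eqref{convex}, the resulting brackets for $\mu*f$ have size $O(\epsilon)$.
\end{pf}

\begin{pf}{Proof of Theorem~\ref{Mixed}}
We may assume that $n$ is large, that $\epsilon_n$ is small and, by scale equivariance, that $f^0(0)=1$. Define $\mathcal G_n$ using the support of $\mu^0$. Outside an event of probability $O(1/n)$, the smallest spacing $D$ is at least $n^{-3}$, every $X_i$ is within $n$ of this support, and $g^0(X_i)\ge n^{-4}$ for all $i$. These three facts follow from $g^0\le1$, from Lemma~\ref{Basic}, and from the bound $2kn$ on the measure of that neighborhood.

Suppose that all three hold. Then $L_n(\widehat\mu_n,\widehat f_n)\ge-4n\log n$, and \eqref{likbound} gives $n^{-4}\le\widehat f_n(0)\le n^5$. It follows that $\widehat g_n(X_i)\ge n^{-9n}$ for all $i$. If $v$ is an atom of $\widehat\mu_n$, differentiating $L_n((1-t)\widehat\mu_n+t\delta_v,\widehat f_n)$ at $t=0$ gives $\sum_i\widehat f_n(X_i-v)/\widehat g_n(X_i)=n$. So $\widehat f_n(X_i-v)\ge n^{-9n}$ for some $i$, and $|X_i-v|\le n^6$ by Lemma~\ref{Basic}. Hence $\widehat g_n\in\mathcal G_n$.

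Theorem 1 of \citet{WS} provides absolute constants $c_1,c_2,c_3>0$ with the following property. If
\[
\int_0^{\sqrt2\epsilon}\sqrt{\log N_{[\,]}(c_1t,\mathcal G_n,H)}\,dt\le c_2\sqrt n\,\epsilon^2,
\]
then, with probability at least $1-4e^{-c_3n\epsilon^2}$, every $g\in\mathcal G_n$ with $\sqrt2H(g,g^0)\ge\epsilon$ has smaller likelihood than $g^0$. By Proposition~\ref{Entropy} the integral is $O(\epsilon^{3/4}+\epsilon\sqrt{k\log(n/\epsilon)})$, so the condition holds with $\epsilon=C\epsilon_n$. This proves the first bound. The second follows because $H\le1$.
\end{pf}

The next proposition is the main step toward the rate $n^{-3/8}$. It holds for every realization of the sample.

\begin{prop}\label{Edge}
In the setting of Theorem~\ref{Rates}, there is a constant $C$ such that the following holds for all large $n$. If $1\le K\le n^{1/50}$, $(\mu^0,f^0)\in\Theta$, $(\mu,f)\in\Mk\times\SLC$ and
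\[
S_n(\mu,f)\le K,\qquad S_n(\mu^0,f^0)\le K,\qquad H(g,g^0)\le2Kn^{-2/5},
\]
then $\omega^2(\xi)\le CK^2n^{-3/4}$.
\end{prop}

\begin{pf}{Proof}
We have $\|G-G^0\|_\infty\le2Kn^{-1/2}$. So \eqref{close} applies, and $\xi\le\rho\lesssim Kn^{-1/2}$. We may assume $\xi>0$. Let
\[
V(\ell)=\sup_{x\ge0}\{f^0(x)-f^0(x+\ell)\},\qquad\Omega=\sup_{\ell\ge\xi}V(\ell)(\xi/\ell)^{3/4},\qquad\Lambda=n^{3/4}\xi\Omega .
\]
By Lemma~\ref{Modulus}, it suffices to prove $\Lambda\lesssim K^2$. Suppose instead that $\Lambda/K^2\to\infty$ along a sequence with $n\to\infty$. Again we pass to subsequences freely.

\emph{Step 1: $f^0$ has a sharp edge.} Choose $\ell\ge\xi$ with $V(\ell)(\xi/\ell)^{3/4}\ge\Omega/2$. Write $V=V(\ell)$, $T=\ell/\xi$ and $Z=n^{3/4}\xi V$. Then
\begin{equation}\label{Z}
\tfrac12\Lambda T^{3/4}\le Z\lesssim Kn^{1/4}.
\end{equation}
Hence $Z\to\infty$, $T\lesssim n^{1/3}K^{-4/3}$ and $\ell\lesssim n^{-1/6}$.

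Choose $y\ge0$ with $f^0(y)-f^0(y+\ell)\ge V/2$, and let $N=\lceil2f^0(y)/V\rceil$. Log-concavity gives $f^0(y+N\ell)\le f^0(y)/e$. Therefore $f^0(y)\le2V(N\ell)\le4N^{3/4}V$, by the choice of $\ell$. So $N\le1+8N^{3/4}$, and $N$ is bounded. Using log-concavity again,
\begin{equation}\label{decay}
f^0(y+x\ell)\lesssim Ve^{-cx},\qquad\bar F^0(y+x\ell)\lesssim V\ell e^{-cx},\qquad x\ge0 .
\end{equation}
In particular $\bar F^0(y)\to0$, so $y\ge c$ and $y/\ell\to\infty$. Also, $\bar F^0(y-\ell)\ge V\ell/2$.

\emph{Step 2: both statistics locate the edge.} Let $s$ and $s^0$ be the upper $n^{-3/4}$-quantiles of $f$ and $f^0$. We have
\[
\pi_kn^{-3/4}\le\bar G(u_k+s)\le n^{-3/4},\qquad\pi_k^0\bar F^0(s+b_k)\le\bar G^0(u_k+s)\le\bar F^0(s+b_k).
\]
Since $H(g,g^0)=o(n^{-3/8})$, it follows that $\bar F^0(s+b_k)$ is of exact order $n^{-3/4}$. Now $V\ell=ZTn^{-3/4}$, and $\log(ZT)\lesssim L:=\log Z$ by \eqref{Z}. Step 1 therefore gives $|s-y|+|s^0-y|\lesssim L\ell$. Each point $u_l\pm(y+d_{ij})$ is thus within $O(L\ell)$ of both $\mathcal A(\mu,f)$ and $\mathcal A(\mu^0,f^0)$.

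Fix $A>0$, and let $J\subset y+d_{ij}+[-A\ell,A\ell]$ be an interval. The densities $g$ and $g^0$ are bounded. So \eqref{symm} and the two bounds on $S_n$ give, with constants depending on $A$,
\[
\frac1{\xi V}\Big|\int_J\kappa*f^0\Big|\lesssim\frac{K(1+\sqrt nL\ell)^{2/3}}Z\lesssim\frac{K^{5/3}(LT)^{2/3}}Z\lesssim\frac{K^{5/3}}{\Lambda^{8/9}}\cdot\frac{L^{2/3}}{Z^{1/9}}\longrightarrow0 .
\]
Let $\kappa_1$ be \eqref{kappa} with $\pi$ replaced by $\pi^0$. The total variation of $\kappa-\kappa_1$ is $O(\rho)$, and by \eqref{Z} we have $\rho\ell/(\xi V)\lesssim(K^2/\Lambda)(T/n)^{1/4}\to0$. Hence, uniformly over these intervals,
\begin{equation}\label{small}
\int_J\kappa_1*f^0=o(\xi V).
\end{equation}

\emph{Step 3: magnifying the edge.} Let $U_{ij}$ be the uniform distribution on the segment between $d_{ij}-b_j$ and $d_{ij}+b_i$, and let $\beta_{ij}=\pi_i^0\pi_j^0(b_i+b_j)/\xi$. Then
\[
\kappa_1*f^0=\xi\sum_{i,j}\beta_{ij}\,U_{ij}*df^0 .
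\]
Let $\nu$ be the image of the measure $-df^0/V$ under $x\mapsto(x-y)/\ell$. Its variation on unit intervals is uniformly bounded, it is non-negative on $(-y/\ell,\infty)$, and $\nu([0,1])\ge1/2$. By \eqref{decay}, $\nu((x,\infty))\lesssim e^{-cx}$ for $x\ge0$. So $\nu$ converges vaguely to a measure $\nu^\infty\ge0$ with
\begin{equation}\label{laplace}
0<\int e^{\lambda x}\,\nu^\infty(dx)<\infty,\qquad0<\lambda<c .
\end{equation}

We may assume that each ratio $(d_{ij}-d_{i'j'})/\ell$ converges in $[-\infty,\infty]$. Put two pairs in the same \emph{cluster} if this limit is finite. The clusters are ordered from left to right. For each cluster $\cC$, let $d_\cC$ be one of its points $d_{ij}$, and let $B_\cC$ be the image of $\sum_{(i,j)\in\cC}\beta_{ij}U_{ij}$ under $z\mapsto(z-d_\cC)/\ell$. Since $\xi\le\ell$, these signed measures have bounded support and bounded variation. Let $B_\cC^\infty$ be their weak limits.

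Not all of these limits vanish. Indeed, by \eqref{regular}, if $r$ is small then the sum of the $\beta_{ij}$ over some class $\{(i,j):u_i^*-u_j^*=d\}$ has modulus at least $c$. Points $d_{ij}$ from different classes stay a fixed distance apart, and $\ell\to0$. So each class is a union of clusters.

Let $\cC$ be the rightmost cluster with $B_\cC^\infty\ne0$. For a smooth compactly supported $\phi$,
\[
-\frac1{\xi V}\int\phi\Big(\frac{x-y-d_\cC}\ell\Big)(\kappa_1*f^0)(x)\,dx
=\sum_{\cC'}\iint\phi\Big(x+z+\frac{d_{\cC'}-d_\cC}\ell\Big)B_{\cC'}(dz)\,\nu(dx).
\]
The left side tends to $0$ by \eqref{small} and integration by parts. For $\cC'$ to the right of $\cC$, the inner integral tends to $0$ uniformly and is supported in an interval of bounded length, so the term tends to $0$. For $\cC'$ to the left, the integrand is supported where $x\to+\infty$, so the term tends to $0$ by the decay of $\nu$. Hence $B_\cC^\infty*\nu^\infty=0$. By \eqref{laplace}, the entire function $\int e^{\lambda z}B_\cC^\infty(dz)$ vanishes on $(0,c)$. Thus $B_\cC^\infty=0$, a contradiction.
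\end{pf}

\begin{pf}{Proof of Theorem~\ref{Rates}}
Part (a) follows from Theorems~\ref{Mixed} and~\ref{Stability} and the bound $\omega^2(t)\le\frac12t^2\|(\sqrt{f^0})'\|_2^2=It^2/8$.

For (b), let $K=1+n^{2/5}H(\widehat g_n,g^0)+S_n(\mu^0,f^0)$. Theorem~\ref{Mixed} and Lemma~\ref{Moments} give $EK^2\lesssim1$ and $P(K>n^{1/50})\lesssim1/n$. Comparing with the value of \eqref{adjust} at the true pair, we get
\[
S_n(\widetilde\mu_n,\widetilde f_n)\le K,\qquad H(\widetilde g_n,g^0)\le2Kn^{-2/5},\qquad\|\widetilde G_n-G^0\|_\infty\le2Kn^{-1/2}.
\]
With \eqref{stabA} and \eqref{stabB}, this gives three of the four bounds. On the event $K\le n^{1/50}$, Proposition~\ref{Edge} and \eqref{stabC} with $\gamma=1/8$ give $H^2(\widetilde f_n,f^0)\lesssim K^2n^{-3/4}$. Taking expectations gives the fourth.
\end{pf}

\begin{pf}{Proof of Theorem~\ref{Lower}}
We use two standard results \citep[Chapter 2]{Tsy}. By Le Cam's two-point bound, if two parameters have mixed densities at squared Hellinger distance $O(1/n)$, then the minimax squared risk in any metric is at least a constant times their squared distance. Assouad's lemma concerns parameters indexed by $\{0,1\}^m$, with neighbors at squared Hellinger distance $O(1/n)$. If their distances are at least $\theta$ times the Hamming distance, the minimax squared risk is at least a constant times $(m\theta)^2$. Write $\mu=\mu^*$.

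\emph{The $L_1$ bounds.} Let $\phi\ne0$ be smooth, with compact support in $(0,1)$ and integral $0$. Let $m=\lceil n^{1/5}\rceil$ and
\[
f_\alpha(x)=\tfrac34(1-x^2)_++cm^{-2}\sum_{i=0}^{m-1}\alpha_i\,\phi(2m|x|-i),\qquad\alpha\in\{0,1\}^m .
\]
For small $c$ these densities are concave on $[-1,1]$, so they belong to $\SLC$. For neighbors, $H^2(\mu*f_\alpha,\mu*f_{\alpha'})\le H^2(f_\alpha,f_{\alpha'})\lesssim m^{-5}$. For all $\alpha$ and $\alpha'$, \eqref{divL1} gives
\[
\|\mu*f_\alpha-\mu*f_{\alpha'}\|_1\gtrsim\|f_\alpha-f_{\alpha'}\|_1\gtrsim m^{-3}\sum_i|\alpha_i-\alpha_i'| .
\]
Assouad's lemma gives both bounds.

\emph{The bound for $\rho$.} Take a normal component and shift $\mu$ by $n^{-1/2}$.

\emph{The Hellinger bound.} Let $a=n^{-1/4}$, $t=n^{-1/2}$, $s=2(u_k-u_1)$, and
\[
f(x)=\frac{a+1-|x|/s}{s(1+2a)}\,1_{\{|x|\le s\}},\qquad f^\sharp(x)=f\big((|x|-t)_+\big),\qquad f_1=\frac{f^\sharp}{1+2tf(0)} .
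\]
Obtain $\mu_1$ from $\mu$ by moving $u_1$ to $u_1+t$ and $u_k$ to $u_k-t$. Both $(\mu,f)$ and $(\mu_1,f_1)$ lie in $\Theta$ for large $n$. On $(s,s+t]$ we have $f=0$ and $f_1\gtrsim a$. So $H^2(f,f_1)\gtrsim at=n^{-3/4}$.

Let $g=\mu*f$ and $g^\sharp=\mu_1*f^\sharp$. Let $v$ be half the smallest gap between atoms, and put $J=[u_2-s-v,\,u_{k-1}+s+v]$. To the right of $J$ only the $k$th components are non-zero, and they coincide. The same holds for the first components to the left of $J$. Every point of $J$ is within $s-v$ of $u_1$ or $u_k$, so $g\ge c$ on $J$. Moreover, $|g-g^\sharp|\lesssim t$ except on a set of measure $O(t)$ around the jumps, where $|g-g^\sharp|\lesssim a$. Normalizing $g^\sharp$ costs a further $O(t^2)$. Hence $H^2(g,\mu_1*f_1)\lesssim t^2+a^2t=2/n$, and the two-point bound applies.
\end{pf}

\begin{pf}{Proof of Proposition~\ref{Necessity}}
Let $\varphi$ be the $N(0,R^2)$ density. If $\sigma$ is a probability measure on $[-R,R]$, then $(\log(\sigma*\varphi))''(x)=-R^{-2}+R^{-4}v(x)\le0$, where $v(x)$ is the variance of a distribution on $[-R,R]$. So $\sigma*\varphi\in\SLC$ when $\sigma$ is zero-symmetric. We take $R$ large and write $\mu=\mu^*$ and $f_0=\mu*\mu^-*\varphi$.

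If $\nu\ne\mu$ makes $\mu*\nu^-$ zero-symmetric, put $f=\nu*\mu^-*\varphi$. Then $\mu*f=\nu*f_0$, and $f\ne f_0$ by cancellation.

If $b\ne0$ solves \eqref{regular}, put $\mu_t=\sum_j\pi_j\delta_{u_j+tb_j}$ and $f_t=\frac12(\mu_t*\mu^-+\mu_t^-*\mu)*\varphi$. Then
\[
\mu_t*f_0-\mu*f_t=\tfrac12\,\mu*\varphi*\sum_{i,j}\pi_i\pi_j\big(\delta_{u_i-u_j+tb_i}-\delta_{u_i-u_j-tb_j}\big).
\]
The term of first order in $t$ vanishes by \eqref{regular}. So the modulus of this function is at most $Ct^2\sup_{|z|\le C}|\varphi''(x-z)|$, while $(\mu*f_t)(x)\ge\inf_{|z|\le C}\varphi(x-z)$. Therefore $H^2(\mu_t*f_0,\mu*f_t)\lesssim t^4$. On the other hand, for small $t>0$,
\[
\|f_t-f_0\|_1\ge\|\mu*(f_t-f_0)\|_1\ge\|(\mu_t-\mu)*f_0\|_1-Ct^2\gtrsim t,
\]
since $\sum_j\pi_jb_jf_0'(\cdot-u_j)\ne0$ by cancellation. Apply the two-point bound with $t=n^{-1/4}$.
\end{pf}

\subsection{Auxiliary Results}

The first lemma collects standard facts.

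\begin{lemma}\label{Basic}
For $f\in\SLC$ and $x\ge0$,
\[
2f(0)\bar F(x)\le f(x)\le f(0)e^{1-2f(0)x},\qquad\bar F(x)\le e^{-2f(0)x},
\]
and $f(x)\ge f(0)/2$ if $x\le1/(4f(0))$. If $f_m\in\SLC$ and $f_m(0)$ stays in a compact subset of $(0,\infty)$, then a subsequence converges in $L_1$ to some $f\in\SLC$, with $\limsup f_m(x_m)\le f(x)$ whenever $x_m\to x$.
\end{lemma}

\begin{pf}{Proof}
The hazard rate $f/\bar F$ is non-decreasing and equals $2f(0)$ at $0$. This gives the first and third inequalities, and also $f(x)\ge f(0)(1-2f(0)x)$. If $f(x)=f(0)e^{-L}$, concavity gives $\frac12\ge\int_0^xf(0)e^{-Lt/x}dt\ge xf(0)/(1+L)$, which is the second inequality. The last assertion follows from Helly's theorem, dominated convergence and monotonicity, on taking the upper semi-continuous version of the limit. At $x=0$ we use the linear lower bound just stated.
\end{pf}

The next lemma replaces the two-component inversion formula. It applies even when the Fourier transform of $\mu$ has real zeros. We avoid the zeros by averaging over complex circles, a device borrowed from the construction of fundamental solutions in \citet[Section 7.3]{Hor}.

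\begin{lemma}\label{Division}
Let $\mu$ range over a compact set of measures with exactly $k$ atoms $u=(u_1,\ldots,u_k)$. Let $\eta>0$ and $w_m=(1+|m|)^{-k-1}$. There is a constant $C$ such that, for all $\lambda,x\in\RR$ and all $\psi$ for which $\psi(z)e^{\lambda z+\eta|z|}$ is bounded,
\begin{equation}\label{div}
|\psi(x)|\le\frac C{\max_je^{\lambda u_j}}\sum_{m\in\ZZ^k}w_m\,e^{\lambda m\cdot u+\eta|m\cdot u|}\,|(\mu*\psi)(x+m\cdot u)| .
\end{equation}
In particular, if $\psi$ is measurable and even and $\psi(z)e^{2\eta|z|}$ is bounded, then
\begin{equation}\label{divL1}
\|\psi\|_1\le C\int|(\mu*\psi)(x)|\,e^{2\eta|x|}\,dx .
\end{equation}
\end{lemma}

\begin{pf}{Proof}
For a unit vector $a\in\mathbb C^k$, the entire function $p(z;a,u)=\sum_ja_je^{\mathrm iu_jz}$ is not identically zero. So it has no zero on some circle about $0$ of radius less than $\eta$, and this remains true near $(a,u)$. By compactness, there are finitely many radii $R_l<\eta$ and smooth compactly supported functions $\chi_l(a,u)$, summing to $1$ on the range of $(a,u)$, such that $p\ne0$ when $|z|=R_l$ and $(a,u)$ is in the support of $\chi_l$. For $\theta\in(\RR/2\pi\ZZ)^k$ let $a^\theta=(a_je^{\mathrm i\theta_j})_j$, and define
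\[
\Gamma_m=\sum_l\ \avg_{|z|=R_l}\ e^{\mathrm iz\,m\cdot u}\ \avg_\theta\ e^{\mathrm im\cdot\theta}\,\frac{\chi_l(a^\theta,u)}{p(z;a^\theta,u)},\qquad m\in\ZZ^k .
\]
The inner average is a Fourier coefficient of a function whose derivatives of each order are uniformly bounded. So $|\Gamma_m|\le Cw_me^{\eta|m\cdot u|}$. Let $e_1,\ldots,e_k$ be the standard basis of $\ZZ^k$. In $\sum_ja_j\Gamma_{m+e_j}$ the denominator cancels, and the mean value property gives
\[
\sum_ja_j\Gamma_{m+e_j}=\sum_l\avg_\theta\,e^{\mathrm im\cdot\theta}\chi_l(a^\theta,u)=1_{\{m=0\}} .
\]
For $\psi_\lambda(z)=e^{\lambda z}\psi(z)$, rearranging an absolutely convergent series therefore yields
\[
\psi_\lambda(x)=\sum_m\Gamma_m\sum_ja_j\psi_\lambda(x+m\cdot u-u_j).
\]
Take $a_j=\pi_je^{\lambda u_j}/N$, where the normalizing constant satisfies $N\ge c\max_je^{\lambda u_j}$. Since $\sum_ja_j\psi_\lambda(z-u_j)=e^{\lambda z}(\mu*\psi)(z)/N$, we obtain \eqref{div}. For \eqref{divL1}, take $\lambda=\eta$ and integrate over $x\ge0$, using $(m\cdot u)_+\le|x+m\cdot u|$.
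\end{pf}

\begin{lemma}\label{Modulus}
Let $f^0\in\SLC$ and $V(\ell)=\sup_{x\ge0}\{f^0(x)-f^0(x+\ell)\}$. For every $\xi>0$,
\[
\omega^2(\xi)\le C\xi\,\sup_{\ell\ge\xi}V(\ell)(\xi/\ell)^{3/4},
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{pf}{Proof}
Write $f=f^0$ and let $0<t\le\xi$. By symmetry,
\[
H^2(f,f(\cdot+t))=\int_{-t/2}^\infty\big(\sqrt{f(x)}-\sqrt{f(x+t)}\big)^2dx .
\]
The interval $[-t/2,0]$ contributes at most $\xi V(\xi)$. For $j\ge0$, let $A_j$ be the set of $x\ge0$ with $f(x)>0$ and $2^{-j-1}<1-f(x+t)/f(x)\le2^{-j}$. On $A_j$ the integrand is at most $2^{-j}\{f(x)-f(x+t)\}$. Log-concavity gives $f(x+2^{j+1}t)\le f(x)/e$ there, so $f\le2V(2^{j+1}\xi)$ on $A_j$. Finally,
\[
\int_{A_j}\{f(x)-f(x+t)\}\,dx\le\int_{\inf A_j}^{\inf A_j+t}f\le t\sup_{A_j}f .
\]
So $A_j$ contributes at most $2^{1-j}\xi V(2^{j+1}\xi)$. Summing over $j$ proves the lemma.
\end{pf}

\begin{lemma}\label{Moments}
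For each $p\ge2$, the moment $ES_n(\mu^0,f^0)^p$ is bounded by a constant depending only on $k$ and $p$.
\end{lemma}

\begin{pf}{Proof}
Let $\alpha_n$ be the uniform empirical process of the variables $G^0(X_i)$, so that $\sqrt n(\mathbb G_n-G^0)=\alpha_n\circ G^0$. Fix $t_0\in[0,1]$ and $h\ge1/n$. Let $N$ count the variables within $h$ of $t_0$; it is binomial with mean at most $2nh$. Symmetrize, and apply the inequalities of Doob and Khintchine conditionally on the sample. This gives
\[
\Big\|\sup_{|t-t_0|\le h}|\alpha_n(t)-\alpha_n(t_0)|\Big\|_{L_p(P)}\le C_p\,n^{-1/2}\|\sqrt N\|_{L_p(P)}\le C_p'\sqrt h .
\]
The choice $t_0=0$, $h=1$ bounds the first term of $S_n$. The set $\mathcal A(\mu^0,f^0)$ is non-random and has at most $2k^3$ points. For each point $a$, take $t_0=G^0(a)$ and $h=2^jn^{-1/2}$, $j\ge0$. The corresponding supremum in $S_n$ has $L_p(P)$ norm at most a constant times $\sum_j2^{j/2}2^{-2j/3}<\infty$.
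\end{pf}

\end{document}
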